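\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Cos}{\mathrm{Cos}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\rU}{\mathrm U}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Higher rank cosine transforms]{The $K$-spectrum of the higher rank $\Cos^\lambda$ transform on Grassmann and flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
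We determine the $K$-spectrum of the composite cosine transform, with $p$ independent exponents, on the Grassmann manifold of $p$-planes over $\R$, $\C$ or $\mathbb H$. The spectral functions are explicit products of Gamma factors indexed by Gelfand--Tsetlin patterns. For equal exponents they reduce to those of \'Olafsson and Pasquale. We obtain the singular values, and the kernel for every value of the exponents. This settles the injectivity problem of Ournycheva and Rubin for functions on Grassmann manifolds. The transform is a restriction of a standard intertwining operator on a flag manifold. For an arbitrary flag manifold we compute the determinant of that operator on each $K$-type, and we prove that its eigenvalues are all meromorphic only in the Grassmann case.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent
Let $\K$ be $\R$, $\C$ or $\mathbb H$, and put $d=\dim_\R\K$ and $\theta=d/2$. For two $p$-dimensional subspaces $b,c$ of $\K^n$, let $\Cos(b,c)$ be the product of the cosines of their principal angles. The $\Cos^\lambda$ transform is the integral operator on $\cB=\Gr_p(\K^n)$ with kernel $\Cos(b,c)^{2x}$, where $2x=\lambda-n\theta$. It commutes with $K=\rU(n,\K)$, and $L^2(\cB)$ is a multiplicity free sum of $K$-types $L^2_\mu$ labelled by partitions.

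\'Olafsson and Pasquale \cite{OP} identified this transform with a standard intertwining operator of $\SL(n,\K)$ for a maximal parabolic subgroup. Using the method of \cite{BOO}, they showed that its eigenvalue on $L^2_\mu$ is
\[
\eta_\mu(x)=\eta_\emptyset(x)\,(-1)^{|\mu|}\frac{(-x)_\mu}{(x+n\theta)_\mu},
\]
where $\eta_\emptyset$ is a quotient of Gamma functions and $(a)_\mu$ is the generalized Pochhammer symbol. Closely related results are due to Alesker and Bernstein \cite{AB}, Alesker \cite{A} and Zhang \cite{Z}, who also treat subspaces of different dimensions. Ho and \'Olafsson \cite{HO} extended the formula to line bundles, which we do not consider. All these kernels have a single exponent. The introduction of \cite{OP} asks what happens for other parabolic subgroups, and predicts that the answer involves cosine transforms of higher rank.

Over $\R$, transforms of higher rank were introduced by Ournycheva and Rubin \cite{OR1,OR2} under the name of \emph{composite cosine transforms}; see also \cite{Ru}. They take functions on $\cB$ to functions of a flag $b_1\subset\dots\subset b_p$, with $\dim b_j=j$, and their kernel is
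\[
\prod_{j=1}^p\Cos(b_j,c)^{2(z_j-z_{j+1})},\qquad z\in\C^p,\quad z_{p+1}=0 .
\]
Ournycheva and Rubin computed the multiplier on the $K$-types with $\mu_1=\dots=\mu_p$. They determined the set of $z$ for which the transform is injective when $2p\le n$, and they left the case $2p>n$ open. The difficulty is that multiplicity one fails on the flag manifold, so Schur's Lemma no longer reduces the operator to a scalar.

Our main result, Theorem \ref{th:main}, gives the full $K$-spectrum for all $\K$, $n$, $p$ and $z$. The composite cosine transform turns out to be
\[
\cC^zf=\sum_T\eta_T(z)\,\Pi_Tf .
\]
The sum runs over Gelfand--Tsetlin patterns, the $\Pi_T$ are mutually orthogonal projections independent of $z$, and $\eta_T(z)$ is an explicit product of Gamma factors. The norms $\|\Pi_Tf\|$ are explicit as well. The proof removes one basis vector at a time and compares the one-parameter transforms of two consecutive Grassmann manifolds. Thus the formula of \cite{OP} is both an ingredient of our theorem and its special case $z_1=\dots=z_p$.

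Section \ref{s1} fixes the notation. In Section \ref{s2} we restrict spherical functions to a smaller Grassmann manifold, and in Section \ref{s3} we prove the main theorem. Section \ref{s4} describes the kernel of the normalized transform for every $z\in\C^p$; the question of Ournycheva and Rubin is answered in Corollary \ref{cor:inj}. Section \ref{s5} treats arbitrary parabolic subgroups. We show there that $\cC^z$ is a restriction of a standard intertwining operator, as predicted in \cite{OP}. One would like a Gamma formula for the eigenvalues of that operator on all functions on a flag manifold. Such a formula exists for the determinants, but Theorem \ref{th:no} rules it out for the eigenvalues unless the flag manifold is a Grassmann manifold.

\section{Grassmann Manifolds and the Composite Cosine Transform}\label{s1}
\noindent
This section defines the transform and recalls the one-parameter theory. Let $1\le p\le n-1$ and $q=n-p$. We do not assume $p\le q$. Write $\K^j$ for the span of the first $j$ standard basis vectors $e_1,\dots,e_j$, and put $b_o=\K^p$. Then $\cB=K/L$ with $L=\rU(p,\K)\times\rU(q,\K)$. Functions on $\cB$ are identified with right $L$-invariant functions on $K$. Invariant measures on compact spaces have mass one.

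Let $P_c$ be the orthogonal projection onto $c$. If $\dim b\le\dim c$, then $\Cos(b,c)$ is the $d$-th root of the factor by which $P_c$ multiplies real volumes in $b$. For almost every $c\in\cB$ we may put
\[
\delta_j(c)=\frac{\Cos(\K^j,c)^2}{\Cos(\K^{j-1},c)^2},\qquad D^z(c)=\prod_{j=1}^p\delta_j(c)^{z_j}.
\]
The \emph{composite cosine transform} is
\begin{equation}\label{def}
\cC^zf(k)=\int_\cB D^z(k^{-1}c)f(c)\,dc,\qquad k\in K .
\end{equation}
The function $\cC^zf$ depends only on the flag $(k\K^j)_{j\le p}$. For $\K=\R$, up to the normalization of the measure, $\cC^z$ is the operator $T^{2z}$ of \cite{OR1} acting on right $\mathrm O(p)$-invariant functions on the Stiefel manifold. Replacing $c$ by $c^\perp$ gives a composite sine transform, which is therefore the same operator with $p$ and $q$ interchanged.

For $0\le j\le p$, let $K_j\simeq\rU(n-j,\K)$ be the subgroup fixing $e_1,\dots,e_j$, and let
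\[
\cB_j=K_j\cdot b_o=\{c\in\cB\mid c\supset\K^j\}\simeq\Gr_{p-j}(\K^{n-j}).
\]
A prime will always mark an object attached to $\cB_1$. Define $\psi:\cB\to\cB_1$, almost everywhere, by $\psi(c)=\K^1\oplus(c\cap e_1^\perp)$.

\begin{lemma}\label{le:geom}
The following hold.
\begin{enumerate}
\item $\Cos(b,c)^2=\delta_1(c)\,\Cos(b,\psi(c))^2$ for $b\in\cB_1$.
\item $D^z(c)=\delta_1(c)^{z_1}D'^{\,z'}(\psi(c))$, where $z'=(z_2,\dots,z_p)$.
\item If $c$ is uniformly distributed, then $\delta_1(c)$ and $\psi(c)$ are independent. The first has the Beta distribution with parameters $(p\theta,q\theta)$, and the second is uniform on $\cB_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(u_i)$ be an orthonormal basis of a subspace $b$. The orthogonal complement in $c$ of $P_cu_1,\dots,P_cu_{i-1}$ is $c(i)=c\cap\{u_1,\dots,u_{i-1}\}^\perp$. The Gram--Schmidt process therefore gives $\Cos(b,c)=\prod_i\|P_{c(i)}u_i\|$. If $u_1=e_1$, the spaces $c(i)$ with $i\ge2$ are the same for $c$ and for $\psi(c)$. This proves (1) and (2).

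For (3), note that $\delta_1$ is $K_1$-invariant, $\psi$ is $K_1$-equivariant, and $K_1$ is transitive on $\cB_1$. Moreover $\delta_1(c)=\|P_ce_1\|^2$ is distributed like the sum of the squares of $dp$ coordinates of a random unit vector in $\R^{dn}$.
\end{proof}

By induction, $D^z$ is integrable exactly when $z$ belongs to
\[
\Omega=\{z\in\C^p\mid \Re z_j>-(p-j+1)\theta\ \text{ for all } j\}.
\]
On $\Omega$ the operator $\cC^z$ is holomorphic in $z$ and bounded on $L^1$ and on $L^2$.

We identify a partition $\mu$ with its diagram of boxes $(i,j)$, $j\le\mu_i$. We write $\bar\mu_j$ for the length of its $j$-th column, and put
\[
(a)_\mu=\prod_{(i,j)\in\mu}\big(a+j-1-\theta(i-1)\big).
\]
Let $\Lambda_j$ be the set of partitions with at most $\min(p-j,q)$ parts, and $\Lambda=\Lambda_0$. Then $L^2(\cB)=\bigoplus_{\mu\in\Lambda}L^2_\mu$, with irreducible, self-dual and pairwise inequivalent summands. In the notation of \cite{OP} the highest weight of $L^2_\mu$ is $2\mu$. (For $\K=\R$, $p=q$ and $\mu_p>0$, two $\mathrm{SO}(n)$-types merge into one $\mathrm O(n)$-type.) Let $\varphi_\mu\in L^2_\mu$ be the $L$-invariant function with $\varphi_\mu(b_o)=1$.

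\begin{theorem}[{\'Olafsson--Pasquale \cite[Theorem 5.10]{OP}}]\label{th:OP}
For $\Re x>0$, the operator with kernel $\Cos(b,c)^{2x}$ acts on $L^2_\mu$ by the scalar
\[
\eta^{n,p}_\mu(x)=(-1)^{|\mu|}\frac{(-x)_\mu}{(x+n\theta)_\mu}
\prod_{j=1}^p\frac{\Gamma((n-j+1)\theta)\,\Gamma(x+(p-j+1)\theta)}{\Gamma((p-j+1)\theta)\,\Gamma(x+(n-j+1)\theta)} .
\]
\end{theorem}

In \cite{OP} it is assumed that $p\le q$. The other case follows by taking orthogonal complements, since the last product is unchanged when $p$ is replaced by $q$. For $p=0$ we put $\eta^{n,0}_\emptyset=1$.

\section{Restriction of Spherical Functions}\label{s2}
\noindent
Here we expand the restriction of $\varphi_\mu$ to $\cB_1$ in spherical functions. A rule of this type for Koornwinder polynomials is the quasi-branching rule of Rains \cite[Theorem 5.21]{Ra}. We need explicit positive coefficients, so we give a proof. It adapts the difference operator technique of \cite{Ra}.

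The function $\varphi_\mu$ is the normalized Jacobi polynomial of type $BC$ in $r=\min(p,q)$ variables, with parameters $\theta$, $a=\theta(|p-q|+1)-1$ and $b=\theta-1$ in the notation of \cite{OO}. Let $y_1,\dots,y_r$ be the squared sines of the $r$ largest principal angles between $c$ and $b_o$. Let $P_\kappa(y)$ be the Jack polynomials with parameter $\theta$, and put $h=(\theta(n+2)-1)/2$. Denote by $\mathcal A_m$ the space of functions on $\Lambda$ given by polynomials of degree at most $2m$ in the variables $\mu_i+h-\theta i$, $i\le r$, that are invariant under signed permutations. The following is \cite[Propositions 2.1 and 2.3, (2.2) and Remark 2.5]{OO} for our parameters.

\begin{theorem}[Okounkov--Olshanski]\label{th:OO}
For $\kappa\in\Lambda$ there is $I_\kappa\in\mathcal A_{|\kappa|}$ such that $I_\kappa(\mu)=0$ unless $\kappa\subset\mu$, and
\begin{equation}\label{diag}
I_\kappa(\kappa)=\prod_{(i,j)\in\kappa}\big(1+\kappa_i-j+\theta(\bar\kappa_j-i)\big)\big(\kappa_i+j-2+\theta(n+2-i-\bar\kappa_j)\big)>0 .
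\end{equation}
With nonzero constants $c_\kappa$ that depend only on $\kappa$ and $\theta$,
\begin{equation}\label{binom}
\varphi_\mu=\sum_{\kappa\in\Lambda}c_\kappa\frac{I_\kappa(\mu)}{(p\theta)_\kappa(q\theta)_\kappa}P_\kappa(y).
\end{equation}
\end{theorem}

By triangularity and a count of dimensions, the $I_\kappa$ with $|\kappa|\le m$ form a basis of $\mathcal A_m$. Hence an element of $\mathcal A_m$ is determined by its values at the partitions of size at most $m$.

For $\mu\in\Lambda$, write $\nu\prec\mu$ if $\nu\in\Lambda_1$ and $\mu_1\ge\nu_1\ge\mu_2\ge\nu_2\ge\cdots$. Thus $\nu$ arises from $\mu$ by removing at most one box from each column. Choose an integer $N\ge\mu_1$. For $1\le j\le N$, put $\epsilon_j=1$ if $\bar\nu_j=\bar\mu_j$ and $\epsilon_j=-1$ otherwise. Put also
\[
v_j(\mu)=j-1+\theta\big(\tfrac{n+1}2-\bar\mu_j\big),\qquad
\alpha=\theta\big(p-\tfrac{n+1}2\big),\qquad \beta=N-1+\theta\tfrac{n+1}2 .
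\]
Define
\begin{equation}\label{b}
\begin{gathered}
R(v)=\prod_{j=1}^N\frac{(v_j+\alpha)(v_j+\beta)}{2v_j\,(p\theta+j-1)}\prod_{1\le i<j\le N}\Big(1-\frac1{v_i+v_j}\Big),\\
b^{n,p}_{\mu\nu}=R\big(\epsilon_1v_1(\mu),\dots,\epsilon_Nv_N(\mu)\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{le:pos}
The number $b^{n,p}_{\mu\nu}$ is positive and independent of $N$. If $\epsilon\in\{\pm1\}^N$ does not come from any $\nu\prec\mu$, then $R(\epsilon v(\mu))=0$.
\end{lemma}
\begin{proof}
Write $v_j=v_j(\mu)$. We have $v_1>0$ and $v_{j+1}-v_j=1+\theta(\bar\mu_j-\bar\mu_{j+1})\ge1$. So the factor of a pair $i<j$ is nonnegative. It vanishes only if $j=i+1$, $\bar\mu_i=\bar\mu_j$ and $(\epsilon_i,\epsilon_j)=(-1,1)$. Next,
\[
v_j+\alpha=j-1+\theta(p-\bar\mu_j),\qquad \beta-v_j=N-j+\theta\bar\mu_j,
\]
while $v_j+\beta>0$ and $v_j-\alpha=j-1+\theta(q+1-\bar\mu_j)>0$. So the factors with one index are nonnegative. One of them vanishes only if $\bar\mu_1=p$ and $\epsilon_1=1$, or if $\bar\mu_N=0$ and $\epsilon_N=-1$. These three cases are exactly those in which the numbers $\bar\mu_j-(1-\epsilon_j)/2$ fail to be the column lengths of a partition in $\Lambda_1$.

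Now increase $N$ by one. Then $\epsilon_{N+1}=1$, and both $v_{N+1}$ and the new value of $\beta$ equal $\beta+1$. The new pair factors $(\epsilon_jv_j+\beta)/(\epsilon_jv_j+\beta+1)$ cancel the change in $\beta$. The remaining new factor is $(v_{N+1}+\alpha)/(p\theta+N)=1$.
\end{proof}

\begin{lemma}\label{le:deg}
Let $F$ be a polynomial in $v_1,\dots,v_N$ invariant under signed permutations, and let $\mathbf 1=(1,\dots,1)$. Then
\[
\mathcal DF(v)=\sum_{\epsilon\in\{\pm1\}^N}R(\epsilon v)\,F\big(\epsilon v-\tfrac\theta2\mathbf 1\big)
\]
is an invariant polynomial of degree at most $\deg F$.
\end{lemma}
\begin{proof}
The function $\mathcal DF$ is invariant. Its product with $\prod_j v_j\prod_{i<j}(v_i^2-v_j^2)$ is an anti-invariant polynomial, so $\mathcal DF$ is a polynomial.

Expand $R(v)F(v-\frac\theta2\mathbf 1)$ as a linear combination of terms
\[
v^{\sigma+\mathbf 1-\gamma}\prod_{\{i,j\}\in G}(v_i+v_j)^{-1}.
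\]
Here $v^\sigma$ is a monomial of $F$, so all $\sigma_j$ are even, $\gamma\in\N_0^N$, and $G$ is a graph on $\{1,\dots,N\}$. For a connected component $C$ of $G$, let $m(C)$ be the number of its edges plus $\sum_{j\in C}\gamma_j$. Then $m(C)\ge|C|-1$. If equality holds, the term changes sign when all $v_j$ with $j\in C$ do, and it disappears in the sum over $\epsilon$. The other terms have degree $|\sigma|+\sum_C(|C|-m(C))\le|\sigma|$.
\end{proof}

\begin{theorem}\label{th:branch}
For $\mu\in\Lambda$ we have $\varphi_\mu|_{\cB_1}=\sum_{\nu\prec\mu}b^{n,p}_{\mu\nu}\,\varphi'_\nu$.
\end{theorem}
\begin{proof}
The restriction is a finite sum $\sum_\nu a_{\mu\nu}\varphi'_\nu$. On $\cB_1$ at most $\min(p-1,q)$ of the $y_i$ are nonzero. There $P_\kappa$ restricts to the Jack polynomial with the same label if $\kappa\in\Lambda_1$, and to zero otherwise. Comparing (\ref{binom}) for $\cB$ and for $\cB_1$ gives
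\begin{equation}\label{moments}
\sum_\nu a_{\mu\nu}I'_\kappa(\nu)=\frac{((p-1)\theta)_\kappa}{(p\theta)_\kappa}\,I_\kappa(\mu),\qquad\kappa\in\Lambda_1 .
\end{equation}
By triangularity, this system has at most one finitely supported solution. It remains to show that the numbers $b_{\mu\nu}=b^{n,p}_{\mu\nu}$ solve it. Fix $\kappa\in\Lambda_1$, and work with partitions having at most $N$ columns, where $N\ge|\kappa|$ is arbitrary.

First we express $\mathcal A_m$ in the column variables. It is spanned by the products $S_{a_1}S_{a_2}\cdots$ with $\sum a_i\le m$, where
\[
S_a(\mu)=\sum_i\big[(\mu_i+h-\theta i)^{2a}-(h-\theta i)^{2a}\big].
\]
The box $(i,j)$ contributes $(t+\frac12)^{2a}-(t-\frac12)^{2a}$ to this sum, where $t=j-1+\theta(\frac n2+1-i)$. This odd polynomial in $t$ equals $E_a(t+\frac\theta2)-E_a(t-\frac\theta2)$ for an even polynomial $E_a$ of degree exactly $2a$. Summing down the columns gives
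\[
S_a(\mu)=\sum_{j=1}^N\big[E_a(v_j(\emptyset))-E_a(v_j(\mu))\big].
\]
So the restrictions of the elements of $\mathcal A_m$ are exactly the functions $F(v(\mu))$, with $F$ invariant of degree at most $2m$. The same holds for $\cB_1$, with $v'_j(\nu)=v_j(\mu)-\epsilon_j\theta/2$ when $\nu\prec\mu$.

Write $I'_\kappa(\nu)=F(v'(\nu))$ with $\deg F\le2|\kappa|$. By Lemma \ref{le:pos},
\[
\sum_{\nu\prec\mu}b_{\mu\nu}I'_\kappa(\nu)=\mathcal DF(v(\mu)).
\]
By Lemma \ref{le:deg} this is the restriction of an element of $\mathcal A_{|\kappa|}$. It vanishes if $|\mu|\le|\kappa|$ and $\mu\ne\kappa$. It therefore equals $b_{\kappa\kappa}I'_\kappa(\kappa)I_\kappa(\mu)/I_\kappa(\kappa)$.

Finally we compute the constant. Write $v_j=v_j(\kappa)$, so that $v_{N+1}=\beta+1$. Use (\ref{diag}) for $n$ and for $n-1$. In column $j$, group the rows according to their length $l\ge j$. Each group telescopes, and we get
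\[
\frac{I_\kappa(\kappa)}{I'_\kappa(\kappa)}=\prod_{j=1}^N\prod_{l=j}^N\frac{v_j+v_{l+1}-1}{v_j+v_l}
=\prod_{j=1}^N\frac{v_j+\beta}{2v_j}\prod_{j<l\le N}\Big(1-\frac1{v_j+v_l}\Big).
\]
Telescoping down the columns also gives
\[
\frac{((p-1)\theta)_\kappa}{(p\theta)_\kappa}=\prod_{j=1}^N\frac{v_j+\alpha}{p\theta+j-1}.
\]
The product of these two expressions is $R(v)=b_{\kappa\kappa}$. This proves (\ref{moments}) for the $b_{\mu\nu}$.
\end{proof}

\section{The $K$-spectrum of the Composite Cosine Transform}\label{s3}
\noindent
We can now state the spectral formula. For $\nu\prec\mu$, put $\mu^-=(\mu_2,\mu_3,\dots)$, so that $\mu^-\subset\nu\subset\mu$. Define
\begin{multline}\label{g}
g^{n,p}_{\mu\nu}(x)=\frac{\Gamma(n\theta)\,\Gamma(x+p\theta)}{\Gamma(p\theta)\,\Gamma(x+n\theta+\mu_1)}\\
\times\prod_{(i,j)\in\mu/\nu}\big(x-j+1+\theta(i-1)\big)\prod_{(i,j)\in\nu/\mu^-}\big(x+j-1+\theta(n-i)\big).
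\end{multline}
Since $\Gamma(x+n\theta)\,(x+n\theta)_\mu=\Gamma(x+n\theta+\mu_1)\,(x+(n-1)\theta)_{\mu^-}$, Theorem \ref{th:OP} gives
\begin{equation}\label{ratio}
g^{n,p}_{\mu\nu}(x)=\eta^{n,p}_\mu(x)\big/\eta^{n-1,p-1}_\nu(x).
\end{equation}

A \emph{pattern} of shape $\mu$ is a sequence
\[
T:\quad \mu=\mu^{(0)}\succ\mu^{(1)}\succ\dots\succ\mu^{(p)}=\emptyset,\qquad\mu^{(j)}\in\Lambda_j .
\]
We attach to it
\[
\eta_T(z)=\prod_{j=1}^p g^{\,n-j+1,\,p-j+1}_{\mu^{(j-1)}\mu^{(j)}}(z_j),\qquad
w_T=\prod_{j=1}^p b^{\,n-j+1,\,p-j+1}_{\mu^{(j-1)}\mu^{(j)}}>0 .
\]
In any unitary representation of $K$, let $\Pi^j_\nu$ be the projection onto the $K_j$-isotypic component of type $L^2_\nu(\cB_j)$. These projections commute because the groups $K_j$ are nested. Hence the operators $\Pi_T=\prod_{j=0}^p\Pi^j_{\mu^{(j)}}$ are mutually orthogonal projections. On $L^2(K)$ we form them with respect to right translations.

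Let $(\pi,V)$ be irreducible of type $\mu$, and let $\xi\ne0$ be an $L$-fixed vector. Put $\xi(kb_o)=\pi(k)\xi$. For $\Re x>0$ and $F\in L^2(\cB_1)$, define
\[
A(F)=\int_{\cB_1}F(b)\,\xi(b)\,db,\qquad
A_x(F)=\int_\cB\delta_1(c)^xF(\psi(c))\,\xi(c)\,dc .
\]
By Lemma \ref{le:geom}(3), both are bounded $K_1$-equivariant maps from $L^2(\cB_1)$ to $V$.

\begin{lemma}\label{le:key}
If $\nu\in\Lambda_1$ and $F\in L^2_\nu(\cB_1)$, then
\[
\eta^{n-1,p-1}_\nu(x)\,A_x(F)=\eta^{n,p}_\mu(x)\,A(F).
\]
\end{lemma}
\begin{proof}
Theorem \ref{th:OP} for $\cB_1$ and Lemma \ref{le:geom}(1) give
\[
\eta^{n-1,p-1}_\nu(x)\,\delta_1(c)^xF(\psi(c))=\int_{\cB_1}\Cos(b,c)^{2x}F(b)\,db .
\]
Multiply by $\xi(c)$ and integrate over $\cB$. The coordinates of $\xi(\cdot)$ lie in $L^2_\mu$, so $\int_\cB\Cos(b,c)^{2x}\xi(c)\,dc=\eta^{n,p}_\mu(x)\xi(b)$ by Theorem \ref{th:OP} for $\cB$.
\end{proof}

\begin{theorem}\label{th:main}
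Let $z\in\Omega$, $\mu\in\Lambda$ and $f\in L^2_\mu$. Then, with $T$ running over the patterns of shape $\mu$,
\[
f=\sum_T\Pi_Tf,\qquad \cC^zf=\sum_T\eta_T(z)\,\Pi_Tf,\qquad \|\Pi_Tf\|^2=w_T\|f\|^2 .
\]
\end{theorem}
\begin{proof}
Write $f(k)=\ell(\pi(k)\xi)$ with $\ell\in V^*$. Then $\Pi_Tf(k)=\ell(\pi(k)\Pi_T\xi)$ and $\cC^zf(k)=\ell(\pi(k)\xi_z)$, where $\xi_z=\int_\cB D^z(c)\xi(c)\,dc$. By the Schur orthogonality relations, it suffices to prove
\begin{equation}\label{vec}
\xi=\sum_T\Pi_T\xi,\qquad \xi_z=\sum_T\eta_T(z)\Pi_T\xi,\qquad\|\Pi_T\xi\|^2=w_T\|\xi\|^2 .
\end{equation}
We use induction on $p$. The case $p=0$ is trivial.

The vector $\xi$ is fixed by $K_1\cap L$, so it is the sum of the vectors $\xi^\nu=\Pi^1_\nu\xi$, $\nu\in\Lambda_1$. In each spherical representation of $K_1$ the fixed vector is unique up to a scalar. Hence every nonzero $\xi^\nu$ generates an irreducible $K_1$-module of type $\nu$. For $k\in K_1$ it follows that
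\[
\|\xi\|^2\varphi_\mu(k)=\langle\pi(k)\xi,\xi\rangle=\sum_\nu\|\xi^\nu\|^2\varphi'_\nu(k).
\]
By Theorem \ref{th:branch}, $\|\xi^\nu\|^2$ equals $b^{n,p}_{\mu\nu}\|\xi\|^2$ if $\nu\prec\mu$, and is zero otherwise. The induction hypothesis, applied to each $\xi^\nu$, now gives the first and third identities in (\ref{vec}).

Both sides of the second identity are holomorphic on $\Omega$. We may therefore assume that all $\Re z_j>0$ and that $z_1\notin\R$. Then $\eta^{n-1,p-1}_\nu(z_1)\ne0$ for all $\nu$. Let $F=D'^{\,z'}$, with components $F_\nu\in L^2_\nu(\cB_1)$. Lemma \ref{le:geom}(2) says that $\xi_z=A_{z_1}(F)$. By equivariance,
\[
A(F_\nu)=\Pi^1_\nu A(F)=\int_{K_1}F(kb_o)\,\pi(k)\xi^\nu\,dk .
\]
Lemma \ref{le:key} and (\ref{ratio}) thus give
\[
\xi_z=\sum_{\nu\prec\mu}g^{n,p}_{\mu\nu}(z_1)\int_{K_1}D'^{\,z'}(kb_o)\,\pi(k)\xi^\nu\,dk .
\]
By induction the last integral is $\sum_{T'}\eta_{T'}(z')\Pi_{T'}\xi^\nu$, summed over the patterns of shape $\nu$ for $\cB_1$. This is the second identity.
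\end{proof}

\begin{corollary}\label{cor:sing}
For $f\in L^2_\mu$ and $z\in\Omega$,
\[
\|\cC^zf\|^2=\|f\|^2\sum_Tw_T|\eta_T(z)|^2,\qquad
\langle\cC^zf,f\rangle=\|f\|^2\sum_Tw_T\,\eta_T(z).
\]
\end{corollary}

The first sum is the square of the singular value of $\cC^z$ on $L^2_\mu$. The second is the spherical transform of $D^z$.

\begin{remark}
If $z_1=\dots=z_p=x$, then (\ref{ratio}) telescopes and every $\eta_T(z)$ equals $\eta^{n,p}_\mu(x)$. This is Theorem \ref{th:OP}.

If $z_1=\dots=z_m=x$ and the other $z_j$ vanish, then $\cC^z$ is the cosine transform from $\Gr_p$ to $\Gr_m$ studied in \cite{Z}. In that case $\eta_T(z)$ is $\eta^{n,p}_\mu(x)/\eta^{n-m,p-m}_\emptyset(x)$ if $\mu^{(m)}=\emptyset$, and is zero otherwise.

If $\mu_1=\dots=\mu_p$, there is only one pattern, and we recover the multiplier of \cite[Corollary 5.3]{OR1}.
\end{remark}

\section{Analytic Continuation and the Kernel}\label{s4}
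\noindent
The spectral formula leads to a description of the kernel on the whole parameter space. Let $\widetilde\cC^z$ and $\widetilde\eta_T(z)$ be obtained from $\cC^z$ and $\eta_T(z)$ by dividing by $\prod_{j=1}^p\Gamma(z_j+(p-j+1)\theta)$. By (\ref{g}), the functions $\widetilde\eta_T$ are entire. For $\K=\R$, the continuation of composite cosine transforms is also treated in \cite[Lemma 5.1]{Ru}.

\begin{lemma}
The operators $\widetilde\cC^z:C^\infty(\cB)\to C^\infty(K)$ extend to an entire family on $\C^p$, and $\widetilde\cC^zf=\sum_T\widetilde\eta_T(z)\Pi_Tf$, summed over all patterns.
\end{lemma}
\begin{proof}
The two products in (\ref{g}) together contain exactly one factor for each column $j\le\mu_1$. That factor has modulus at most $|x|+n\theta+j$. By Stirling's formula, $\widetilde\eta_T(z)$ is bounded by a polynomial in $\mu_1$, locally uniformly in $z$ and uniformly in $T$. The norms of the components of a smooth $f$ decrease rapidly. So the series converges in every Sobolev space on $K$, locally uniformly in $z$.
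\end{proof}

A \emph{chain} of length $t$ for $z$ is a sequence of indices $p\ge j_1>\dots>j_t\ge1$ such that the numbers
\[
y_a=z_{j_a}+\theta(p-j_a-a+1),\qquad a=1,\dots,t,
\]
satisfy $y_{a+1}-y_a\in\N_0$ for $a<t$. Call the chain \emph{positive} if $y_1\in\N_0$, and \emph{negative} if $-y_t-\theta(q+1)\in\N_0$. For $1\le i\le p$ define
\begin{align*}
M_i&=\min\{y_{p+1-i}\mid\text{positive chains of length }p+1-i\},\\
m_i&=\max\{1-y_i-\theta(q+1)\mid\text{negative chains of length }i\}.
\end{align*}
If there is no such chain, put $M_i=\infty$, respectively $m_i=0$.

\begin{theorem}\label{th:ker}
Let $z\in\C^p$ and $\mu\in\Lambda$. Then $\widetilde\cC^z$ is injective on $L^2_\mu$ if
\begin{equation}\label{box}
m_i\le\mu_i\le M_i\qquad\text{for } i=1,\dots,p,
\end{equation}
and it vanishes on $L^2_\mu$ otherwise.
\end{theorem}
\begin{proof}
All $w_T$ are positive. So we have to show that (\ref{box}) holds if and only if $\widetilde\eta_T(z)\ne0$ for some pattern $T$ of shape $\mu$. We use induction on $p$, the case $p=0$ being trivial.

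Let $m'_i,M'_i$ be the numbers attached to $z'$ and $\cB_1$. Put $m'_0=M'_0=\nu_0=\infty$ and $m'_p=M'_p=0$. For $1\le i\le p$ let
\[
s_i=z_1+\theta(i-1),\qquad t_i=-z_1-\theta(n-i+1).
\]
A chain for $z$ either avoids the index $1$ or ends with it. Hence
\begin{equation}\label{rec}
\begin{aligned}
M_i&=\begin{cases}\min(M'_{i-1},s_i)&\text{if }s_i\in\Z\text{ and }s_i\ge M'_i,\\ M'_{i-1}&\text{otherwise,}\end{cases}\\
m_i&=\begin{cases}\max(m'_i,t_i+1)&\text{if }t_i\in\Z\text{ and }t_i<m'_{i-1},\\ m'_i&\text{otherwise.}\end{cases}
\end{aligned}
\end{equation}
By (\ref{g}), the entire function $g^{n,p}_{\mu\nu}(x)/\Gamma(x+p\theta)$ vanishes at $z_1$ exactly when, for some $i\le p$,
\[
\text{(A)}\quad s_i\in\Z\cap[\nu_i,\mu_i)\qquad\text{or}\qquad\text{(B)}\quad t_i\in\Z\cap[\mu_i,\nu_{i-1}).
\]
Case (B) with $i=1$ accounts for the zeros of $1/\Gamma(x+n\theta+\mu_1)$. By induction, a pattern with $\widetilde\eta_T(z)\ne0$ exists if and only if some $\nu\prec\mu$ satisfies $m'_i\le\nu_i\le M'_i$ for all $i$ and avoids (A) and (B).

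Suppose that such a $\nu$ exists. Then $m'_i\le\nu_i\le\mu_i\le\nu_{i-1}\le M'_{i-1}$. If $s_i$ is an integer with $s_i\ge M'_i$, the failure of (A) gives $\mu_i\le s_i$. If $t_i$ is an integer with $t_i<m'_{i-1}$, the failure of (B) gives $\mu_i>t_i$. By (\ref{rec}), this proves (\ref{box}).

Conversely, assume (\ref{box}). We first check that $m'_i\le M'_i$ for $1\le i\le p$. Suppose $m'_i>0$. Then $\mu_i>0$, so $i\le q$. The $i$ indices of a negative chain of length $i$ then satisfy $z_j+\theta(p-j)<0$, whereas the indices of a positive chain satisfy $z_j+\theta(p-j)\ge0$. So $z'$ has no positive chain of length $p-i$, and $M'_i=\infty$.

We also have $m'_i\le\mu_i$ and $\mu_{i+1}\le M'_i$, by (\ref{rec}). Therefore each of the choices
\[
\nu_i=\min(\mu_i,M'_i)\qquad\text{and}\qquad\nu_i=\max(\mu_{i+1},m'_i)
\]
defines a partition $\nu\prec\mu$ with $m'_i\le\nu_i\le M'_i$.

If $\Re z_1+\theta(p-1)\ge0$, take the first choice. Case (B) requires $i\le q+1$, and then $\Re t_i<0$, so (B) cannot occur. Case (A) would give $M'_i=\nu_i\le s_i$, and hence $M_i\le s_i<\mu_i$, a contradiction.

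If $\Re z_1+\theta(p-1)<0$, take the second choice. All $s_i$ have negative real part, so (A) cannot occur. Case (B) would give $t_i<\nu_{i-1}=m'_{i-1}$, and hence $m_i>t_i\ge\mu_i$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:inj}
Let $t=\max(1,2p-n+1)$.
\begin{enumerate}
\item For $z\in\C^p$, the operator $\widetilde\cC^z$ is injective on $C^\infty(\cB)$ if and only if $z$ has no positive chain of length $t$ and $z_j+\theta(n-j+1)\notin-\N_0$ for all $j$.
\item For $z\in\Omega$, the operator $\cC^z$ is injective on $L^1(\cB)$ if and only if $z$ has no positive chain of length $t$.
\end{enumerate}
\end{corollary}
\begin{proof}
The transform commutes with the projections onto $K$-types. So it is injective if and only if (\ref{box}) holds for all $\mu\in\Lambda$. This means that all $m_i=0$ and that $M_i=\infty$ for $i\le\min(p,q)$. An initial segment of a positive or negative chain is a chain of the same kind. So it is enough to exclude negative chains of length $1$ and positive chains of length $p+1-\min(p,q)=t$. On $\Omega$ there are no negative chains, and the normalizing factor is finite and nonzero.
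\end{proof}

\begin{remark}
Take $\K=\R$ and $\lambda=2z\in2\Omega$, as in \cite{OR1}. The transform fails to be injective exactly when there are indices $j_1>\dots>j_t$ for which the numbers
\[
\lambda_{j_a}+p-j_a-a+1,\qquad a=1,\dots,t,
\]
form a weakly increasing sequence of nonnegative even integers. For $2p\le n$ we have $t=1$, and this is \cite[Theorem 3.3]{OR1}. Ournycheva and Rubin asked whether their sufficient condition, $\lambda_j+p-j\notin2\N_0$ for all $j$, is also necessary when $2p>n$. It is not, for any such $p$ and $n$. For example, when $p=n-1$, injectivity fails only if $z$ is a partition.
\end{remark}

\section{The Case of Flag Manifolds}\label{s5}
\noindent
We turn to an arbitrary parabolic subgroup of $\SL(n,\K)$. Let $n=n_1+\dots+n_r$ with $r\ge2$ and all $n_i\ge1$, and put $p_j=n_1+\dots+n_j$. Let $P=MAN$ be the corresponding block upper triangular subgroup. The manifold $\cF$ of flags $b_1\subset\dots\subset b_{r-1}$ with $\dim b_j=p_j$ is $K/L_\cF$, where $L_\cF=\prod_i\rU(n_i,\K)$. For $\Re s_j\ge0$ define
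\[
\cJ^sf(b)=\int_\cF\ \prod_{j=1}^{r-1}\Cos(b_j,c_j)^{s_j}f(c)\,dc .
\]
A vector $\lambda\in\C^r$ gives the character $\prod_i|\det a_i|^{\lambda_i}$ of the Levi factor, where $|\det a|=|\det_\R a|^{1/d}$. Let $J(\lambda)$ be the standard intertwining operator from $P$ to the opposite parabolic subgroup, normalized as in \cite[Section 2]{OP}.

\begin{theorem}\label{th:int}
The following hold.
\begin{enumerate}
\item If $s_j=\lambda_j-\lambda_{j+1}-\theta(n_j+n_{j+1})$, then $\cJ^s=J(\lambda)$.
\item Let $\cF$ have type $(1,\dots,1,q)$, and let $s_j=2(z_j-z_{j+1})$ with $z_{p+1}=0$. If $f$ depends only on $c_p$, then $\cJ^sf=\gamma(s)\,\cC^zf$, where
\[
\gamma(s)=\int_{\rU(p,\K)}\prod_{j<p}\Cos(\K^j,k\K^j)^{s_j}\,dk .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[Lemma 2.5]{OP}, for sufficiently dominant $\lambda$ the operator $J(\lambda)$ has kernel $\alpha_P(k^{-1}k')^{\lambda-\rho}$. Here $\alpha_P(g)$ is the $A$-component of $g\in\overline NMAN$, and $\rho_j-\rho_{j+1}=\theta(n_j+n_{j+1})$. If $g$ has Levi component $\mathrm{diag}(a_1,\dots,a_r)$, its upper left corner of size $p_j$ has absolute determinant $|\det a_1|\cdots|\det a_j|$. For $g=k^{-1}k'$ this number is $\Cos(k\K^{p_j},k'\K^{p_j})$. This proves (1) for dominant $\lambda$, and analytic continuation gives the rest.

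For (2), let $c_j\subset c=c_p$. Since $P_{c_j}=P_{c_j}P_c$, we have
\[
\Cos(b_j,c_j)=\Cos(b_j,c)\,\Cos(P_cb_j,c_j).
\]
For almost every $c$ the spaces $P_cb_j$ form a full flag in $c$. Integrating first over the flags in $c$ produces the factor $\gamma(s)$ and leaves the kernel of $\cC^z$.
\end{proof}

For $i<j$, let $K_{ij}\simeq\rU(n_i+n_j,\K)$ act on the sum of the $i$-th and $j$-th coordinate blocks. Let $\Pi^{ij}_\nu$ be the isotypic projections for the spherical types of $\Gr_{n_i}(\K^{n_i+n_j})$, and abbreviate $\eta^{ij}_\nu=\eta^{n_i+n_j,n_i}_\nu$. Put
\[
x^0_{ij}=\theta(n_{i+1}+\dots+n_{j-1}),\qquad x_{ij}=x^0_{ij}+\tfrac12(s_i+\dots+s_{j-1}).
\]
Then $2x_{ij}=\lambda_i-\lambda_j-\theta(n_i+n_j)$. For an irreducible $K$-module $V$, the operator $\cJ^s$ acts on the isotypic component $V^*\otimes V^{L_\cF}$ through an endomorphism $\cJ^s_V$ of $V^{L_\cF}$. The next statement combines Theorem \ref{th:OP} with the classical factorization of intertwining operators.

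\begin{theorem}\label{th:prod}
As meromorphic functions of $s$,
\begin{equation}\label{prod}
\cJ^s_V=\prod_{i<j}\Big(\sum_\nu\frac{\eta^{ij}_\nu(x_{ij})}{\eta^{ij}_\emptyset(x^0_{ij})}\,\Pi^{ij}_\nu\Big),
\end{equation}
where the factors are applied in the lexicographic order of $(i,j)$. Consequently, if $m_{ij}(\nu)$ is the rank of $\Pi^{ij}_\nu$ on $V^{L_\cF}$, then
\[
\det\cJ^s_V=\prod_{i<j}\prod_\nu\Big(\frac{\eta^{ij}_\nu(x_{ij})}{\eta^{ij}_\emptyset(x^0_{ij})}\Big)^{m_{ij}(\nu)} .
\]
On the domain $\Re s_j>-d$, the operator is holomorphic on $K$-finite functions. It is injective on them if and only if $x_{ij}+l\theta\notin\N_0$ for all $i<j$ and all integers $0\le l<\min(n_i,n_j)$.
\end{theorem}
\begin{proof}
Reverse the order of the blocks by interchanging the pairs $(i,j)$ in lexicographic order. At each step the two blocks are adjacent. By the product formula \cite{KS}, \cite[Section 10.1]{W}, $J(\lambda)$ is a constant multiple of the composition of the standard operators attached to these steps. The operator for $(i,j)$ integrates over the $(j,i)$ block. It is the standard operator of $\SL(n_i+n_j,\K)$ with parameter $\lambda_i-\lambda_j$, applied along the cosets of $K_{ij}$. By Theorem \ref{th:int}(1) with $r=2$ and Theorem \ref{th:OP}, it is a constant multiple of $\sum_\nu\eta^{ij}_\nu(x_{ij})\Pi^{ij}_\nu$. The overall constant is fixed by $\cJ^01=1$. This proves (\ref{prod}) and the formula for the determinant.

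If all $\Re s_j>-d$, then $\Re x_{ij}>-\theta$. There $\eta^{ij}_\nu$ is holomorphic, and its zeros are those of $(-x)_\nu$. Every $\nu$ has $m_{ij}(\nu)>0$ for some $V$, as one sees by restricting functions on $\cF$ to the $K_{ij}$-orbit of the base point. The last assertion follows.
\end{proof}

The factors in (\ref{prod}) do not commute, and this prevents a scalar formula for the eigenvalues.

\begin{theorem}\label{th:no}
Let $r\ge3$, and let $V$ be the complexification of the space of traceless Hermitian $n\times n$ matrices. The characteristic polynomial of $\cJ^s_V$ does not split over the field of meromorphic functions on $\C^{r-1}$. Thus the eigenvalues of $\cJ^s$ on all $K$-types are given by meromorphic functions of $s$ if and only if $\cF$ is a Grassmann manifold.
\end{theorem}
\begin{proof}
Let $\mathrm I_i$ be the projection onto the $i$-th block. Then $V^{L_\cF}$ consists of the matrices $\sum_i\tau_i\mathrm I_i$ with $\sum_in_i\tau_i=0$. Only $\nu=\emptyset$ and $\nu=(1)$ occur in (\ref{prod}). The operator $\Pi^{ij}_{(1)}$ is the orthogonal projection onto the line through $\mathrm I_i/n_i-\mathrm I_j/n_j$. So $H_{ij}=(n_i+n_j)\Pi^{ij}_{(1)}$ is given by
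\[
H_{ij}\tau=(\tau_i-\tau_j)(n_j\mathrm I_i-n_i\mathrm I_j).
\]
Since $\eta^{ij}_{(1)}(x)/\eta^{ij}_\emptyset(x)=x/(x+\theta(n_i+n_j))$, we obtain
\[
X(\lambda):=\frac{\cJ^s_V}{\cJ^s1}=\prod_{i<j}\Big(1-\frac{d\,H_{ij}}{\lambda_i-\lambda_j+\theta(n_i+n_j)}\Big).
\]

Suppose the eigenvalues of $X(\lambda)$ are meromorphic. Being algebraic, they are then rational. Substitute $\lambda_i=u_i/t$ for $i\le3$ and $\lambda_i=u_i/t^2$ for $i>3$. The matrix $(1-X)/(td)$ is regular at $t=0$, with value
\[
H=\frac{H_{12}}a+\frac{H_{23}}b+\frac{H_{13}}{a+b},\qquad a=u_1-u_2,\quad b=u_2-u_3 .
\]
Its eigenvalues lie in $\C(u)(t)$ and are integral over the local ring at $t=0$, so they belong to that ring. Hence the eigenvalues of $H$ lie in $\C(u)$.

The plane $W=\{\tau\in V^{L_\cF}\mid\tau_i=0\text{ for }i>3\}$ is invariant under $H$. On $W$ we have $H_{12}+H_{13}+H_{23}=n_1+n_2+n_3$. So $H|_W$ is a scalar plus $(b^2H_{12}+a^2H_{23})/(ab(a+b))$.

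Put $k_1=n_1+n_2$ and $k_2=n_2+n_3$. On $W$, the operator $b^2H_{12}+a^2H_{23}$ has trace $k_1b^2+k_2a^2$ and determinant $(k_1k_2-n_1n_3)a^2b^2$. Its discriminant is
\[
k_1^2b^4+(4n_1n_3-2k_1k_2)\,a^2b^2+k_2^2a^4 .
\]
Because $0<n_1n_3<k_1k_2$, this quartic has four distinct linear factors. It is therefore not a square in $\C(u)$, a contradiction. For $r=2$ the eigenvalues are meromorphic by Theorem \ref{th:OP}.
\end{proof}

\end{document}
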